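# Information Design in Allocation with Costly Verification: A Proof by Two Inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** A principal decides whether to give an object to an agent whose private signal she can verify at a cost. Chen, Hu and Yang determine which signal distributions are agent-optimal, principal-worst and principal-optimal, and show that the first kind are always of the second kind. We derive these results, with all their necessary and sufficient conditions, from two pointwise inequalities. One bounds every mechanism by a lottery over two fixed mechanisms. The other places a line, whose height and slope record the payoffs from checking, below a curve determined by the prior. The argument uses no theorem on optimal mechanisms or optimal persuasion. We also prove the multiple-agent extensions.

## 1 Introduction

This paper gives a short proof of the main results of Chen, Hu and Yang (2022, 2025), henceforth CHY. In their model, a designer chooses what an agent learns about the value of allocating an object to him. A principal then commits to a mechanism that can use costly checks but no money. With one agent, CHY describe all agent-optimal, all principal-worst and all principal-optimal information. Their central conclusion is that agent-optimal information must be principal-worst.

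Our proof has two steps. First, any mechanism is dominated, signal by signal, by a lottery between granting the object outright and granting it only after a worthwhile check. So only two numbers about a signal distribution matter: the principal's payoff $h$ and the agent's payoff $\pi$ under the checking mechanism.

Second, consider the line that has slope $-\pi$ and has height $h$ at the signal where a check breaks even. This line lies below a convex curve that depends only on the prior. Comparing the two at one point identifies the agent-optimal distributions and shows that they are principal-worst. Comparing them at another point identifies the principal-optimal distributions.

These steps replace the following parts of the original argument.

- CHY solve the mechanism problem by a relaxation, a perturbation argument for threshold rules, and an optimization over two parameters. Inequality (B) below replaces all three.
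- They prove two lemmas on the mechanism's threshold. We need neither.
- They treat sufficiency for agent-optimality, necessity, and the link to principal-worst information separately, using two proofs by contradiction and a chain of integrations by parts. Here all three come from one substitution in inequality (L).
- They describe principal-optimal information through an assertion about when a contraction strictly lowers a convex payoff. Here it is the first-order condition in (L).

After the discussion of earlier work, Section 2 fixes the model and Section 3 computes payoffs. Sections 4 and 5 solve the single-agent design problems, Section 6 treats several agents, and Section 7 concludes. Appendix A contains the proofs of the propositions, which are numbered as in CHY (2022).

### Related literature

The argument draws on work in costly verification, persuasion and robust design.

The allocation model is due to Ben-Porath, Dekel and Lipman (2014), as is the use of the lowest allocation probability to express incentive compatibility. Lipman (2015) and Erlanson and Kleiner (2019) simplify the proof that threshold mechanisms are optimal, and Ben-Porath, Dekel and Lipman (2019) obtain the solution through evidence games. We skip the threshold step. Hu and Li (2026) characterize optimal mechanisms by mean-preserving scores in a more general assignment problem. The scores and the value formula in our Section 6 are the known single-object case. Our verification of that formula imitates the cost accounting that Kleinberg, Waggoner and Weyl (2016) use for Pandora's problem.

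The design problem follows Roesler and Szentes (2017). Kamenica and Gentzkow (2011) observe that optimal persuasion leaves the persuaded receiver indifferent. Representing signals by convex functions, and solving a two-action problem with a tangent, goes back to Gentzkow and Kamenica (2016). Up to scale, the function $(s-a)^+$ in (L) is a price function in the sense of Dworczak and Martini (2019). Indeed, (L) is Markov's inequality with its remainder kept. We claim none of these tools. The simplification comes from noticing that the remainder is the principal's payoff from checking, so that one inequality settles both parties' problems and their equality cases.

The robustness results already have short proofs in CHY, and ours are essentially theirs. Bayrak, Koçyiğit, Kuhn and Pınar (2022) study other ambiguity sets. All our comparisons with CHY refer to the 2022 preprint. We have not been able to consult the proofs in the 2025 journal version, which concentrates on one agent.

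## 2 The model

### 2.1 Preliminaries

Allocating the object gives the principal a net value $t-R$. The type $t$ has distribution $F$, with mean $\mu$ and a positive density on $T=[\underline t,\bar t]$. A check costs $c>0$. Put
$$k:=R+c,$$
and assume, with CHY, that $0\le\underline t<R$ and $k\le\bar t<\infty$.

The agent privately observes a signal $s$ with $\mathbb E(t\mid s)=s$, and a check reveals $s$. For a distribution $G$ on $T$ and $a\in\mathbb R$, let
$$H_G(a):=\mathbb E_G(s-a)^+=\int_a^\infty (1-G(x))\,dx,$$
where $x^+=\max\{x,0\}$. The designer chooses among the mean-preserving contractions of $F$:
$$\mathcal G_F:=\{G:\ \mathbb E_G s=\mu \text{ and } H_G\le H_F\}.$$
By Jensen's inequality, this set contains the distribution of every conditional expectation of $t$. Examples are *full information* $F$ and *null information* $\delta(\mu)$, the point mass at $\mu$.

To cover the boundary case $k=\bar t$, we read a mean conditional on an upper tail of probability zero as $\bar t$.

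### 2.2 Direct mechanisms

A *mechanism* is a pair of measurable functions $p,q:T\to[0,1]$, the probabilities of allocating and of checking, such that $q\le p$ and
$$p(s)\ge p(s')-q(s')\qquad\text{for all } s,s'\in T. \tag{IC}$$
Under $G$, the principal earns $\mathbb E_G[p(s)(s-R)-cq(s)]$ and the agent earns $\mathbb E_G\,p(s)$.

Define
$$h(G):=\mathbb E_G(s-k)^+,\qquad \pi(G):=\Pr\nolimits_G(s\ge k).$$
We drop the argument $G$ when it is clear. The following two mechanisms satisfy (IC).

| Mechanism | Rule | Principal's payoff | Agent's payoff |
|---|---|---|---|
| *Grant* | $p=1,\ q=0$ | $\mu-R$ | $1$ |
| *Check* | $p=q=\mathbf 1\{s\ge k\}$ | $h$ | $\pi$ |

### 2.3 Mechanism design and information design

Let $Y(G)$ be the principal's maximal payoff over all mechanisms. As in CHY, ties go to the agent, so his payoff $U(G)$ is the largest he receives from a mechanism attaining $Y(G)$. A distribution in $\mathcal G_F$ is *agent-optimal* if it maximizes $U$, *principal-worst* if it minimizes $Y$, and *principal-optimal* if it maximizes $Y$.

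CHY state their results using the threshold $s^*$ that solves
$$\mathbb E_G(s^*-s)^+=c,$$
and write $t^*$ for its value under $F$. The function $x\mapsto\mathbb E_G(x-s)^+$ is continuous, zero at $\underline t$, unbounded, and strictly increasing where positive. Hence $s^*$ exists and is unique. The function equals $k-\mu+h$ at $x=k$, so
$$s^*-c\ge R\iff h\le\mu-R. \tag{TH}$$
With one agent, we use $s^*$ only to translate our conclusions into their notation.

## 3 Benchmark payoffs for a given $G$

Take any mechanism and let $\varphi:=\inf p$. By (IC), $q\ge p-\varphi$. Also $0\le p-\varphi\le1-\varphi$. Therefore, at every signal,
$$
\begin{aligned}
p(s)(s-R)-cq(s)&\le\varphi(s-R)+(p(s)-\varphi)(s-k)\\
&\le\varphi(s-R)+(1-\varphi)(s-k)^+.
\end{aligned}\tag{B}
$$
This is the first inequality. Its right side is the payoff from using Grant with probability $\varphi$ and Check otherwise. It yields the single-agent payoffs found by Ben-Porath, Dekel and Lipman (2014).

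**Proposition 1.** *For every $G\in\mathcal G_F$, we have $Y=\max\{\mu-R,h\}$. If $h\le\mu-R$, then $U=1$. Otherwise $U=\pi<1$.*

## 4 Agent-optimal information design

The second inequality comes from $(s-a)\mathbf 1\{s\ge k\}\le(s-a)^+$. Write $s-a=(s-k)+(k-a)$ on the left, take expectations, and use $H_G\le H_F$. For every $G\in\mathcal G_F$ and $a\in\mathbb R$, this gives
$$h(G)+(k-a)\,\pi(G)\le H_F(a). \tag{L}$$
As a function of $a$, the left side is the line through $(k,h)$ with slope $-\pi$.

As $a$ runs over $T$, the tail mean $\mathbb E_F(t\mid t\ge a)$ rises continuously and strictly from $\mu$ to $\bar t$. So when $\mu<R$ there is a unique $s^\dagger\in T$ with
$$\mathbb E_F(t\mid t\ge s^\dagger)=k.$$
Put $\hat\pi:=1-F(s^\dagger)$. Let $\hat G\in\mathcal G_F$ be the distribution of the signal that reveals $t$ below $s^\dagger$ and pools the remaining types at their mean $k$.

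**Proposition 2.**

1. *If $\mu\ge R$, the agent-optimal distributions are exactly those with $s^*-c\ge R$. They include $\delta(\mu)$.*
2. *If $\mu<R$, the agent-optimal distributions are exactly those that put mass $1-F(s^\dagger)$ on the point $R+c$. They include $\hat G$.*

The key to part 2 is a substitution. When $\mu<R$, Proposition 1 gives $Y=h$ and $U=\pi$. The definition of $s^\dagger$ gives $H_F(s^\dagger)=(k-s^\dagger)\hat\pi$. Thus (L) at $a=s^\dagger$ reads
$$0\le Y(G)\le(k-s^\dagger)\bigl(\hat\pi-U(G)\bigr). \tag{$*$}$$
The principal's payoff is at most a fixed multiple of the agent's shortfall from $\hat\pi$.

For example, let $F$ be uniform on $[0,1]$, with $R=0.6$ and $c=0.15$. Then $s^\dagger=\hat\pi=1/2$, and $(*)$ says $U+4Y\le1/2$. The agent can reach $1/2$ only by leaving the principal nothing.

## 5 Principal-related information design

### 5.1 Principal-worst information design

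The principal can secure $(\mu-R)^+$ by ignoring the agent's report. The worst distributions are those under which she can do no better.

**Proposition 3.** *The minimum of $Y$ is $(\mu-R)^+$, and $\delta(\mu)$ attains it.*

1. *If $\mu\ge R$, the principal-worst distributions are exactly those with $s^*-c\ge R$.*
2. *If $\mu<R$, they are exactly those with $G(R+c)=1$.*

The central result of CHY follows.

**Proposition 4.** *If $G$ is agent-optimal, then $G$ is principal-worst.*

The converse fails whenever $\mu<R$ and $k<\bar t$. Null information is then principal-worst but gives the agent $0<\hat\pi$.

### 5.2 Robust mechanism design

Call a mechanism *robustly optimal* if it maximizes the principal's worst-case payoff over all distributions on $T$ with mean $\mu$.

**Proposition 5.** *Grant is robustly optimal if $\mu\ge R$, and Check is robustly optimal if $\mu<R$.*

### 5.3 Principal-optimal information design

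The principal wants the line in (L) to be as high as possible at $a=k$. If it touches the smooth curve $H_F$ there, it must be the tangent, so its slope is determined as well.

**Proposition 6.** *Full information is principal-optimal.*

1. *If $t^*-c\ge R$, then $Y$ is constant on $\mathcal G_F$.*
2. *If $t^*-c<R$, the principal-optimal distributions are exactly those with*
$$\Pr\nolimits_G(s<k)=F(k)\quad\text{and}\quad\mathbb E_G(s\mid s\ge k)=\mathbb E_F(t\mid t\ge k).$$

## 6 Multiple agents

Now let agents $i=1,\dots,I$ have priors $F_i$ and costs $c_i$, each satisfying the assumptions of Section 2 with a common $R$. Their signals are independent, with distributions $G_i\in\mathcal G_{F_i}$. A subscript $i$ marks the quantities defined above for agent $i$ alone. In particular, $U_i(G_i)$ is what he would get without rivals.

A mechanism consists of measurable functions $0\le q_i\le p_i$ of the signal profile, with $\sum_i p_i\le1$. Let $P_i(s_i)$ and $Q_i(s_i)$ be their averages over the other signals. Incentive compatibility requires each pair $(P_i,Q_i)$ to satisfy (IC).

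For $\mathbf G=(G_1,\dots,G_I)$, let $Y(\mathbf G)$ be the maximum of $\sum_i\mathbb E[(s_i-R)p_i-c_iq_i]$ over such mechanisms. Let $U(\mathbf G)$ be the largest total allocation probability among the maximizers. Define agent $i$'s *score* by
$$z_i:=\max\{s_i,s_i^*\}-k_i.$$

**Proposition 7.** *For every profile $\mathbf G$,*
$$Y(\mathbf G)=\mathbb E\max\{0,z_1,\dots,z_I\},\qquad 1-U(\mathbf G)=\prod_i\bigl(1-U_i(G_i)\bigr).$$

These are the payoffs of the optimal favored-agent mechanism, which CHY quote from Ben-Porath, Dekel and Lipman (2014). We derive them directly.

### 6.1 Agent-optimal information design

The product formula reduces the agents' joint problem to Proposition 2.

**Proposition 8.**

1. *If some $\mu_i\ge R$, a profile maximizes $U$ exactly when $s_j^*-c_j\ge R$ for some $j$. Taking $G_i=\delta(\mu_i)$ achieves this.*
2. *If every $\mu_i<R$, a profile maximizes $U$ exactly when each $G_i$ puts mass $1-F_i(s_i^\dagger)$ on $R+c_i$. One such profile is $(\hat G_1,\dots,\hat G_I)$.*

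### 6.2 Principal-related information design

Put $\mu_0:=R$ and treat keeping the object as allocating it to agent $0$. The *highest-mean mechanism* gives the object, without checks, to a fixed $i\in\{0,\dots,I\}$ with the largest $\mu_i$.

**Proposition 9.**

1. *Null information for all agents minimizes $Y$. The minimum, net of $R$, is $\max_{0\le i\le I}\mu_i-R$.*
2. *Suppose each $G_i$ is known only to lie in a set that contains $\delta(\mu_i)$ and whose members all have mean $\mu_i$. Then the highest-mean mechanism maximizes the principal's worst-case payoff.*

At the other extreme, the best rival score acts as an addition to the reserve value. The single-agent comparison therefore applies to one agent at a time.

**Proposition 10.** *Full information for all agents maximizes $Y$.*

## 7 Concluding remarks

The single-agent results of CHY rest on (B) and (L) alone. The proof also gives a quantitative form of their central conclusion. By $(*)$, when $\mu<R$, information within $\varepsilon$ of the agent's optimum leaves the principal at most $(k-s^\dagger)\varepsilon$ above her minimum.

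Propositions 1 and 7 record only payoffs, since the design problems depend on nothing else about the optimal mechanisms. We have not revisited CHY's examples or the information acquisition game in their appendix.

## Appendix A Proofs

### One agent

**Proof of Proposition 1.** By (B), a mechanism earns at most $\varphi(\mu-R)+(1-\varphi)h$. Grant earns $\mu-R$ and Check earns $h$, so $Y=\max\{\mu-R,h\}$.

If $h\le\mu-R$, Grant is optimal and $U=1$. If $h>\mu-R$, an optimal mechanism must have $\varphi=0$ and satisfy (B) with equality almost surely. This forces $p=0$ almost surely on $\{s<k\}$. Hence $U\le\pi$, and Check attains the bound. In this case $\pi<1$, because $\pi=1$ would give $h=\mu-k<\mu-R$. ∎

**Proof of Propositions 2, 3 and 4.** Since $h\ge0$, Proposition 1 gives $Y\ge(\mu-R)^+$, with equality exactly when $h\le(\mu-R)^+$. Null information meets this condition, since it has $h=(\mu-k)^+$. Thus
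$$G\text{ is principal-worst}\iff h(G)\le(\mu-R)^+.$$
For $\mu\ge R$ the condition is $s^*-c\ge R$, by (TH). For $\mu<R$ it is $h=0$, that is, $G(k)=1$. This proves Proposition 3.

Suppose $\mu\ge R$. By Proposition 1, the same condition $h\le\mu-R$ is equivalent to $U=1$. So the agent-optimal and principal-worst distributions coincide.

Suppose $\mu<R$. Then $U=\pi\le\hat\pi$. For $k<\bar t$ this follows from $(*)$, because $s^\dagger<k$. For $k=\bar t$, we have $H_F(a)\le(k-a)(1-F(a))$ for all $a<k$, so (L) gives $\pi\le1-F(a)$, and letting $a\uparrow k$ gives $\pi=0$.

Since $\pi(\hat G)=\hat\pi$, a distribution is agent-optimal exactly when $\pi=\hat\pi$. If $\pi=\hat\pi$, then $(*)$ gives $h=Y=0$. So $G$ is principal-worst, and its entire mass $\hat\pi$ on $[k,\bar t]$ sits at $k$. Conversely, mass $\hat\pi$ at $k$ gives $\pi\ge\hat\pi$, so $G$ is agent-optimal. ∎

**Proof of Proposition 5.** Against $\delta(\mu)$, no mechanism earns more than $(\mu-R)^+$. Against any distribution with mean $\mu$, Grant earns $\mu-R$ and Check earns at least $0$. ∎

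**Proof of Proposition 6.** Setting $a=k$ in (L) gives $h(G)\le h(F)$, so $Y(G)\le Y(F)$. If $t^*-c\ge R$, then $h(F)\le\mu-R$ by (TH), and $Y\equiv\mu-R$.

Otherwise $h(F)>\mu-R$, so $G$ is principal-optimal exactly when $h(G)=h(F)$. If this equality holds, the line in (L) touches $H_F$ from below at $a=k$. Since $F$ is continuous, $H_F$ is differentiable on $\mathbb R$ with derivative $F-1$. Equating slopes gives $\pi(G)=1-F(k)=\pi(F)$, which is the first stated condition. Given that condition, the identity
$$h(G)=\pi(G)\bigl(\mathbb E_G(s\mid s\ge k)-k\bigr)$$
shows that $h(G)=h(F)$ is equivalent to the second. ∎

### Several agents

**Proof of Proposition 7.** Take a mechanism and let $\varphi_i:=\inf P_i$, so that $Q_i\ge P_i-\varphi_i$. Since $c_i=\mathbb E(s_i^*-s_i)^+$ and $z_i=s_i-k_i+(s_i^*-s_i)^+$,
$$
\mathbb E[(s_i-R)P_i-c_iQ_i]\le\mathbb E\bigl[(s_i-k_i)P_i+(s_i^*-s_i)^+\varphi_i\bigr]\le\mathbb E[z_iP_i]. \tag{B-M}
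$$
Summing over $i$ bounds the principal's payoff by
$$\mathbb E\sum_i z_ip_i\le\mathbb E\max\{0,z_1,\dots,z_I\}.$$

To attain the bound, keep the object if all scores are negative. Otherwise give it to the agent with the highest score, breaking ties by index. Then $P_i$ is nondecreasing and is constant on $\{s_i\le s_i^*\}$. It therefore equals $\varphi_i$ there, and the second inequality in (B-M) is tight. Set
$$q_i:=\bigl(1-\varphi_i/P_i(s_i)\bigr)p_i,$$
with $q_i:=0$ where $P_i(s_i)=0$. Then $0\le q_i\le p_i$ and $Q_i=P_i-\varphi_i$. So (IC) holds and the first inequality is tight. This proves the formula for $Y$.

Every optimal mechanism attains the bound, so it almost surely keeps the object when all scores are negative. The mechanism just built allocates in all other cases. By independence, $1-U=\prod_i\Pr(z_i<0)$. Finally, $\Pr(z_i\ge0)$ is $1$ if $s_i^*\ge k_i$ and is $\pi_i$ otherwise. By (TH) and Proposition 1, it equals $U_i(G_i)$. ∎

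**Proof of Proposition 8.** We minimize $\prod_j(1-U_j(G_j))$. By (TH) and Proposition 1, factor $j$ vanishes exactly when $s_j^*-c_j\ge R$. If some $\mu_i\ge R$, then $\delta(\mu_i)$ makes factor $i$ vanish, which proves part 1. If every $\mu_i<R$, all factors are positive by Proposition 1. The product is then minimal exactly when each factor is minimal, and Proposition 2 gives part 2. ∎

**Proof of Proposition 9.** Under null information, no mechanism earns more than $\max_{0\le i\le I}\mu_i-R$, because $\sum_ip_i\le1$ and checks are costly. The highest-mean mechanism ignores reports. It is therefore incentive compatible, and earns exactly this amount, under every distribution with the given means, even a correlated one. Both parts follow. ∎

**Proof of Proposition 10.** Fix $i$, and let $y$ be the maximum of $0$ and the scores of the other agents. Then $y$ is independent of $s_i$, and its distribution does not depend on $G_i$. The function
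$$M(x):=\mathbb E\max\{s_i,x\}=x+H_{G_i}(x)$$
is nondecreasing and satisfies $M(s_i^*)=\mu_i+c_i$. Hence
$$
\mathbb E[\max\{z_i,y\}\mid y]=M(\max\{s_i^*,k_i+y\})-k_i=\max\{\mu_i-R,\ y+H_{G_i}(k_i+y)\}.
$$
By Proposition 7, the expectation of this expression is $Y(\mathbf G)$. Since $H_{G_i}\le H_{F_i}$, replacing $G_i$ by $F_i$ weakly raises $Y$. Making this replacement for each $i$ in turn gives $Y(\mathbf G)\le Y(F_1,\dots,F_I)$. ∎
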